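\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gk}{\mathcal G_k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimally Sparse Induced Subgraphs of Large Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet showed that every graph with large enough treewidth and no $K_{t,t}$ subgraph has a 2-connected $n$-vertex induced subgraph with treewidth at least $w$ and at most $(1+\eps)n$ edges. He asked whether one can also bound the degeneracy in terms of $t$ alone. We prove that treewidth $(tw/\eps)^{O(t)}$ suffices, and that the induced subgraph can at the same time be made $t$-degenerate. This degeneracy is optimal for every $t\ge2$, and the exponent is optimal up to a constant factor. On the way, we prove that graphs of maximum degree $\Delta$ without the $k\times k$ grid as an induced minor have treewidth $(k\Delta)^{O(1)}$.
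\end{abstract}

\section{Introduction}

By the polynomial Grid Minor theorem~\cite{CC}, a graph of treewidth $w^{O(1)}$ has a subcubic subgraph of treewidth $w$. For \emph{induced} subgraphs, any statement of this kind has to forbid a biclique. Call a graph \emph{$K_{t,t}$-free} if it has no $K_{t,t}$ subgraph. Even in such graphs one cannot bound the maximum degree while keeping the treewidth large~\cite{Pohoata,Davies}, but one can bound the edge density.

\begin{theorem}[Bonnet~\cite{Bonnet}]\label{thm:bonnet}
For all $t,w$ and $\eps>0$ there is $W$ such that every $K_{t,t}$-free graph of treewidth at least $W$ has a 2-connected $n$-vertex induced subgraph with treewidth at least $w$ and at most $(1+\eps)n$ edges.
\end{theorem}

Two things are left to be desired. First, the proof gives a multiply exponential $W$. Second, low edge density does not prevent dense spots. Hajebi~\cite{Hajebi24} conjectured that a 2-degenerate induced subgraph of large treewidth can always be found. Chudnovsky and Trotignon~\cite{CT} showed that no absolute constant works, and Alecu, Bonnet, Bureo Villafana, and Trotignon~\cite{ABBT} that no fixed induced subgraph can always be avoided. In these constructions, however, $t$ grows with the degeneracy to be forced. Bonnet~\cite[Table~1]{Bonnet} asked whether degeneracy $O_t(1)$ is achievable. We settle both points at once.

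\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for all integers $t,w\ge2$ and every $0<\eps\le1$, every $K_{t,t}$-free graph of treewidth at least $(tw/\eps)^{ct}$ has a 2-connected $t$-degenerate $n$-vertex induced subgraph with treewidth at least $w$ and at most $(1+\eps)n$ edges. This subgraph is a quasi-subdivision of a wall or a spanning supergraph of a subdivision of $K_{w,w}$.
\end{theorem}

The case $t=2$ says that Hajebi's conjecture is true for graphs without a 4-cycle. It also solves the high-girth problem of Alecu et al.~\cite[Problem~2]{ABBT}: in any hereditary class of girth at least 5 and unbounded treewidth, the graphs without, say, the Petersen graph still have unbounded treewidth.

Our second result shows that little room is left in Theorem~\ref{thm:main}. Its last item answers negatively the other two questions of~\cite[Table~1]{Bonnet}, which ask for maximum degree $O_t(w)$ and for $n+O_{t,w}(n^{0.99})$ edges.

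\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item For every $t\ge2$, there are $K_{t,t}$-free graphs of arbitrarily large treewidth whose $(t-1)$-degenerate induced subgraphs have treewidth $O_t(1)$.
\item For $t,w\ge3$ and $w/\eps$ large enough in terms of $t$, Theorem~\ref{thm:bonnet} with $\eps\le1$ requires $W>(w/\eps)^{t/3}$.
\item For every $f(n)=o(n)$ and every $\Delta$, there are $K_{2,2}$-free graphs of arbitrarily large treewidth in which every connected $n$-vertex induced subgraph of treewidth at least $4$ has more than $n+f(n)$ edges and maximum degree more than $\Delta$.
\end{enumerate}
\end{theorem}

A polynomial threshold has to cope with graphs of bounded degree. Korhonen~\cite{Korhonen} showed that graphs of maximum degree $\Delta$ without the $k\times k$ grid as an induced minor have treewidth $O(k^{10}2^{\Delta^5})$. Bonnet, Hodor, Korhonen, and Masařík~\cite{BHKM} obtained a bound polynomial in $\Delta$ for $K_{t,t}$-free graphs, with an exponent depending on $k$ and $t$. Hickingbotham, Illingworth, Micek, and Walczak~\cite{HIMW} recently removed the biclique assumption, with an exponent still depending on $k$. We make the exponent absolute.

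\begin{theorem}\label{thm:degree}
Every graph of maximum degree $\Delta$ without the $k\times k$ grid as an induced minor has treewidth $(k\Delta)^{O(1)}$.
\end{theorem}

This yields a polynomial form of the dichotomy of Abrishami et al.~\cite{Abrishami} on which Theorem~\ref{thm:bonnet} rests (see~\cite[Lemma~2]{Bonnet}).

\begin{theorem}\label{thm:dichotomy}
Every graph with neither the $k\times k$ grid as an induced minor nor a subdivision of $K_s$ as a subgraph has treewidth $(ks)^{O(1)}$.
\end{theorem}

Let us outline the proofs. Korhonen's method proceeds in rounds. Each round contracts small disjoint clusters, finds a sparse subgraph of large treewidth in the result, and keeps only the useful part of every cluster. A round costs a polynomial, so the number of rounds is what matters; this was exploited in~\cite{BHKM,HIMW}. We show that 50 rounds suffice. The only property we use for this is the existence of small separators, due to Korhonen and Lokshtanov~\cite{KL}. The main step cuts a bounded-degree graph with small separators into bands that have polynomial growth at one scale.

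The same rounds thin any prescribed subgraph of bounded degree down to maximum degree 2. We apply this three times, to bring the degeneracy to $O(t^2)$, then to $t+1$, and finally to $t$. Degeneracy is hereditary, so we can finish with Bonnet's averaging argument on biclique subdivisions. Hajebi~\cite{Hajebi26} very recently used rounds of this type to find, in any $K_{t,t}$-free hereditary class of unbounded treewidth, graphs of large treewidth whose small subgraphs have bounded treewidth. His bound depends on the class, and his result is incomparable with ours. Table~\ref{tbl} sums up the situation.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
& previously & Theorem~\ref{thm:main} & limit (Theorem~\ref{thm:lower})\\
\midrule
degeneracy & $O_{t,w}(1)$~\cite{KO} & $t$ & $t$\\
threshold $W$ & finite~\cite{Bonnet} & $(tw/\eps)^{O(t)}$ & $(w/\eps)^{\Omega(t)}$\\
number of edges & $(1+\eps)n$~\cite{Bonnet} & $(1+\eps)n$ & no fixed $n+o(n)$\\
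\bottomrule
\end{tabular}
\caption{Induced subgraphs of treewidth at least $w$ in $K_{t,t}$-free graphs.}\label{tbl}
\end{table}

\section{Preliminaries}

\subsection{Notation}

We write $\poly(a,b,\dots)$ for $(2ab\cdots)^c$, where $c$ is a suitable \emph{absolute} constant that may change at each occurrence. Throughout, $t,k\ge2$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. A \emph{linear forest} is a disjoint union of paths. A \emph{ball of radius $r$} of a graph is the set of vertices at distance at most $r$, in that graph, from some vertex. A \emph{balanced separator} of an $n$-vertex graph $G$ is a set $A\cap B$ such that $G=G[A]\cup G[B]$ and $|A\setminus B|,|B\setminus A|\le2n/3$.

The $k\times k$ grid is denoted by $\Gamma_k$ and the $k\times k$ wall by $W_k$. The wall $W_k$ is subcubic and contracts to $\Gamma_k$. An \emph{induced minor} is obtained by deleting vertices and contracting edges. We denote by $\Gk$ the class of graphs without $\Gamma_k$ as an induced minor. It is closed under induced minors.

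We borrow the following terms from~\cite{Bonnet}. A subdivision consists of \emph{branch vertices} linked by \emph{direct paths}, whose inner vertices are the \emph{subdivision vertices}. If it is a subgraph of $G$, the other edges of $G$ between its vertices are \emph{extra edges}. A \emph{quasi-subdivision} of a subcubic graph is a subdivision in which some vertices of degree 3 may be replaced by triangles; it is still subcubic. In the \emph{1-subdivision}, every direct path has one inner vertex.

\subsection{Treewidth}

We use three standard facts.
\begin{itemize}
\item[(T1)] Every graph $G$ has at most $\tw(G)\,|V(G)|$ edges.
\item[(T2)] Contracting disjoint connected sets of size at most $r$ divides $\tw+1$ by at most $r$.
\item[(T3)] Give each vertex $h$ of a graph $H$ a non-empty connected set $B_h$ of $G$, so that $B_h$ and $B_{h'}$ intersect or are adjacent whenever $hh'\in E(H)$. If no vertex of $G$ is in more than $r$ of these sets, then $\tw(H)+1\le r(\tw(G)+1)$.
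\end{itemize}
For (T3), replace each bag of a tree-decomposition of $G$ by the set of all $h$ such that $B_h$ meets it.

\subsection{Known results}

The Lovász Local Lemma says that events of probability at most $q$, each mutually independent of all but $b$ others, can be simultaneously avoided if $eq(b+1)\le1$.

\begin{theorem}[\cite{CC}]\label{thm:cc}
Every graph of treewidth at least $\poly(p)$ contains a subdivision of $W_p$, and thus a subcubic subgraph of treewidth at least $p$.
\end{theorem}

\begin{theorem}[\cite{Korhonen}]\label{thm:korhonen}
Every graph of $\Gk$ with maximum degree $\Delta$ has treewidth $O(k^{10}2^{\Delta^5})$.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{thm:kl}
Every graph of $\Gk$ with $n$ vertices and $m$ edges has a balanced separator of size $O(1+k\sqrt m\log n)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~7]{Bonnet} and its proof}]\label{lem:wall}
For $w\ge2$ and $0<\eps\le1$ there is $k=O(w/\eps)$ such that every graph outside $\Gk$ has, as an induced subgraph, a 2-connected $n$-vertex quasi-subdivision of a wall with treewidth at least $w$ and at most $(1+\eps)n$ edges.
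\end{lemma}

\section{Covering all small balls with few partitions}

The goal of this section is the following statement.

\begin{theorem}\label{thm:cover}
Let $K,\Delta\ge2$. Let $R$ be a graph of maximum degree at most $\Delta$ in which every $n$-vertex subgraph has a balanced separator of size at most $Kn^{2/3}$. Then there are partitions $\mathcal P_1,\dots,\mathcal P_{50}$ of $V(R)$ into sets of size at most $\poly(K,\Delta)$ such that every ball of radius $2$ of $R$ lies in a part of some $\mathcal P_i$.
\end{theorem}

We first cut $R$ into bands of slow growth. The levels are raised until they settle, in the spirit of Lipschitz percolation~\cite{Dirr}, although nothing is random here.

\begin{lemma}\label{lem:levels}
Let $R$ be as in Theorem~\ref{thm:cover} and let $\rho>512K\Delta^{10}$ be an integer. There is a map $\lambda\colon V(R)\to\{0,1,2,\dots\}$ such that
\begin{enumerate}
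\item $|\lambda(u)-\lambda(v)|\le1$ whenever $\dist_R(u,v)\le4$, and
\item for all $i\ge0$, every ball of radius $\rho$ of the \emph{band} $R_i:=R[\lambda^{-1}(\{i,i+1\})]$ has fewer than $2\rho^6$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $s:=\rho^6$. We start with a standard observation.

\smallskip
$(*)$ \emph{Every $V\subseteq V(R)$ has a subset $S$ of size at most $8K|V|/\rho^2$ such that all components of $R[V\setminus S]$ have at most $s$ vertices.}
\smallskip

Indeed, while a component $C$ has more than $s$ vertices, remove a balanced separator of $C$ and charge $K|C|^{-1/3}$ to each vertex of $C$. The total charge of a vertex is at most $Ks^{-1/3}\sum_{j\ge0}(2/3)^{j/3}\le8K/\rho^2$.

We build $\lambda$ by a process. Initially $\lambda\equiv0$, and there is a counter $c_i(y):=0$ for every $i\ge0$ and every vertex $y$. While the second item fails for some $i$, perform the following \emph{$i$-step}. By breadth-first search, find a rooted tree $T\subseteq R_i$ with exactly $2s$ vertices and depth at most $\rho$. For each $y\in V(T)$, add $|T_y|/(2s)$ to $c_i(y)$, where $T_y$ consists of $y$ and its descendants. Then \emph{$i$-promote} each $y\in V(T)$ with $c_i(y)\ge1$, by setting
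\[\lambda(v):=\max\bigl(\lambda(v),\ i+2-\lceil\dist_R(v,y)/4\rceil\bigr)\quad\text{for all }v\in V(R).\]

Promotions preserve the first item. The root of $T$ is always promoted, so $\sum_v\lambda(v)$ increases at each step. It thus suffices to show that $\lambda$ stays bounded. Stop after any step, and let $V_i:=\{v:\lambda(v)\ge i\}$ for $i\ge0$.

We bound the number of $i$-promoted vertices. Levels never decrease, so the trees of all $i$-steps so far lie in $V_i$. Let $S$ be given by $(*)$ for $V_i$. In each of these trees, at most $s$ vertices are reachable from the root without meeting $S$. The other vertices, at least $s$ of them, lie in $\bigcup_{y\in S\cap V(T)}T_y$. Hence every $i$-step added at least $1/2$ to $\sum_{y\in S}c_i(y)$. An $i$-promoted vertex leaves $R_i$ for good, so all counters are below 2. There have therefore been at most $4|S|$ $i$-steps. Each of them added at most $\rho+1\le2\rho$ to the sum of all counters $c_i$, because a vertex of $T$ is in at most $\rho+1$ sets $T_y$. So the number of $i$-promoted vertices is at most
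\[8\rho|S|\le\delta|V_i|,\qquad\text{where }\delta:=64K/\rho.\]

Let $\Lambda:=\Delta^5$, so that balls of radius $4j$ have at most $\Lambda^j$ vertices. For $i\ge1$, every vertex of $V_i$ is within distance $4j$ of an $(i-2+j)$-promoted vertex, for some $j\ge0$. Let $M:=\max_{i\ge0}(2\Lambda)^i|V_i|$, which is finite and, as we may assume, positive. For $i\ge1$,
\[(2\Lambda)^i|V_i|\le(2\Lambda)^i\sum_{j\ge0}\Lambda^j\,\delta M(2\Lambda)^{-(i-2+j)}=8\Lambda^2\delta M<M.\]
Hence $M=|V_0|=|V(R)|$, and $V_i$ is empty as soon as $(2\Lambda)^i>|V(R)|$.
\end{proof}

Within a band we use the ball carving of Linial and Saks~\cite{LS} together with the Local Lemma, as Krauthgamer and Lee~\cite{KrL} do for graphs of polynomial growth.

\begin{lemma}\label{lem:carving}
Let $\rho$ be an integer larger than some absolute constant, and let $B$ be a graph whose balls of radius $\rho$ have fewer than $2\rho^6$ vertices. There are $25$ partitions of $V(B)$ into sets of size less than $2\rho^6$ such that every ball of radius $2$ lies in a part of one of them.
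\end{lemma}

\begin{proof}
Order $V(B)$ and let $q:=\rho^{-1/2}$. Every vertex $u$ independently draws an integer $g_u\ge0$ with $\Pr[g_u\ge j]=(1-q)^j$. Assign each vertex $v$ to the first $u$ with $\dist(u,v)\le\min(g_u,\rho-2)$. This gives a partition into sets of size less than $2\rho^6$.

Let $N$ be the ball of radius 2 around a vertex $x$. Its vertices can only be assigned to vertices within distance $\rho$ of $x$, which we call \emph{candidates}. Let $u$ be the first candidate with $g_u\ge\dist(u,N)$. Conditioned on the identity of $u$, the probability that $g_u<\dist(u,N)+4$ is at most $4q$. If this does not happen, and no candidate draws more than $\rho-2$, then all of $N$ is assigned to $u$. So $N$ is split with probability at most $4q+2\rho^6(1-q)^{\rho-1}\le5q$.

Take 25 independent partitions. The event that all of them split $N$ has probability at most $5^{25}\rho^{-12.5}$. It depends on the draws of fewer than $2\rho^6$ vertices, each of which is a candidate for fewer than $2\rho^6$ centers. The Local Lemma applies since $e\cdot5^{25}\rho^{-12.5}\cdot4\rho^{12}\le1$.
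\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply Lemma~\ref{lem:levels} with a large enough $\rho=O(K\Delta^{10})$, and Lemma~\ref{lem:carving} to each band. The bands of even index are disjoint, so their partitions combine into 25 partitions of $V(R)$. The same holds for the bands of odd index, after adding singletons. A ball of radius 2 of $R$ lies in some band, and is a ball of radius 2 of that band.
\end{proof}

\section{Polynomial bounds for induced grids and clique subdivisions}\label{sec:rounds}

We describe the rounds in a form that serves twice. Let $G\in\Gk$ be $d$-degenerate, and let $R$ be a spanning subgraph of $G$ with maximum degree at most $\Delta$. By Theorem~\ref{thm:kl}, every $n$-vertex subgraph of $G$ has a balanced separator of size $O(k\sqrt d\,n^{2/3})$. So Theorem~\ref{thm:cover} applies to $R$, and gives partitions $\mathcal P_1,\dots,\mathcal P_{50}$ with parts of size at most $r=\poly(k,d,\Delta)$.

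We shall choose sets $V(G)=X_0\supseteq X_1\supseteq\dots\supseteq X_{50}=X$. The \emph{clusters} of round $i$ are the vertex sets of the components of the graphs $G[X_{i-1}\cap P]$, for $P\in\mathcal P_i$. Contracting them in $G[X_{i-1}]$ gives a graph $G_i\in\Gk$, and by (T2)
\[\tw(G_i)+1\ge(\tw(G[X_{i-1}])+1)/r.\]
For each edge of $G_i$, fix an edge of $G$ between the two clusters, its \emph{representative}. However the sets $X_i$ are chosen, the following holds, since balls are connected.

\smallskip
$(\dagger)$ \emph{Every ball of radius $2$ of $R[X]$ lies in a cluster of some round.}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $R=G$ and $d=\Delta$. If $\tw(G[X_{i-1}])\ge\poly(r,p)$, then $G_i$ has a subcubic subgraph $H$ of treewidth at least $p$. A cluster $C\in V(H)$ contains at most three ends of representatives of edges of $H$. Connect them by at most two shortest paths of $G[C]$, and let $X_i$ be the union of all these paths. Then $H$ is a minor of $G[X_i]$, so $\tw(G[X_i])\ge p$.

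A vertex of $C$ has at most three neighbors on a shortest path of $G[C]$, hence at most six in $C\cap X_i$. By $(\dagger)$, $G[X]$ has maximum degree at most 6. Its treewidth is $O(k^{10})$ by Theorem~\ref{thm:korhonen}. Going back through the 50 rounds, we get $\tw(G)\le\poly(k,\Delta)$.
\end{proof}

For Theorem~\ref{thm:dichotomy} we follow the plan of~\cite{Abrishami,Bonnet}, with every exponential ingredient replaced.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $G\in\Gk$ contain no subdivision of $K_s$. By a theorem of Erde and Weißauer~\cite[Theorem~4]{EW}, $G$ has a tree-decomposition $(T,\beta)$ of adhesion less than $s^2$ in which every torso either has no $K_{2s^2}$ minor, or has fewer than $s^2$ vertices of degree at least $2s^4$.

For $x\in V(T)$, let $G_x\in\Gk$ be obtained by contracting each component of $G-\beta(x)$ to a vertex, and keeping one such vertex per neighborhood. The set $I:=V(G_x)\setminus\beta(x)$ is independent. The neighborhood of each of its vertices is a clique of the torso, of size less than $s^2$. By~\cite[Lemma~12]{Bonnet}, if $\tw(G)\ge s^2p$ then $\tw(G_x)\ge p$ for some $x$. So it suffices to bound each $\tw(G_x)$ by $\poly(k,s)$.

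\emph{Suppose that the torso has no $K_{2s^2}$ minor.} Then $G_x$ has no $K_{2s^2+1}$ minor~\cite[Lemma~11]{Bonnet}. Assume $\tw(G_x)\ge\poly(s,\ell)$. By Theorem~\ref{thm:cc} and the polynomial Flat Wall theorem~\cite[Theorem~1.5]{KTW}, $G_x$ contains a subdivision $W$ of $W_\ell$ that is flat once some vertices outside $W$ are deleted. In particular, $G_x[V(W)]$ has no two disjoint paths linking the two pairs of opposite corners of $W$.

Remove a constant number of outer layers of $W$ to get a wall $W'$. The ends of any edge of $G_x[V(W')]$ are a bounded number of bricks apart, since otherwise one of two such paths could use this edge to jump over the other. Now, in $G_x[V(W')]$, contract the inner vertices of every direct path into one of its ends. The result is in $\Gk$, has maximum degree $O(1)$, and has treewidth at least $\ell-O(1)$. Thus $\ell=O(k^{10})$ by Theorem~\ref{thm:korhonen}.

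\emph{Suppose that the set $Z$ of vertices of degree at least $2s^4$ in the torso has size less than $s^2$.} Let $J$ be the graph on $\beta(x)\setminus Z$ joining two vertices if they are adjacent in $G$ or have a common neighbor in $I$. It is a subgraph of the torso. Neighborhoods in $G_x-Z$ of vertices of $I$ are cliques of $J$, so $\tw(G_x)\le\tw(J)+1+|Z|$.

For each edge of $J$ whose ends have a common neighbor in $I$, select one such neighbor. Let $G'$ be the subgraph of $G_x$ induced by $V(J)$ and the selected vertices. A selected neighbor of $u\in V(J)$ was selected for a pair inside $N_J[u]$. So $G'$ has maximum degree $O(s^8)$, and $\tw(G')\le\poly(k,s)$ by Theorem~\ref{thm:degree}. Finally, (T3) with $B_u:=\{u\}\cup(N_{G'}(u)\cap I)$ gives $\tw(J)+1\le s^2(\tw(G')+1)$.
\end{proof}

\section{Thinning a subgraph of bounded degree}

Running the rounds with clique subdivisions in place of subcubic subgraphs leaves a single path in each cluster. We also allow a set $Y$ of vertices that are never deleted.

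\begin{lemma}\label{lem:thin}
Let $G\in\Gk$ be $d$-degenerate, let $R$ be a spanning subgraph of maximum degree at most $\Delta$, and let $Y\subseteq V(G)$. If $\tw(G)\ge\poly(k,d,\Delta,p)$, there is $X\supseteq Y$ with $\tw(G[X])\ge p$ such that, for every ball $N$ of radius $2$ of $R[X]$, the set $N\setminus Y$ has at most five vertices and induces a linear forest in $G$. In particular, if $Y=\emptyset$ then $R[X]$ is triangle-free and has maximum degree at most $2$.
\end{lemma}

\begin{proof}
We use the rounds of Section~\ref{sec:rounds}. Suppose that $\tw(G[X_{i-1}])\ge\poly(k,r,p')$. By Theorem~\ref{thm:dichotomy}, $G_i$ contains a subdivision of $K_s$ with $s:=2r^2p'+1$. In each cluster that is a branch vertex, choose a vertex uniformly and independently. A direct path \emph{survives} if the representatives of its first and last edges end in the chosen vertices of its two end clusters. This has probability at least $1/r^2$. Fix a choice for which at least $\binom s2/r^2=p's$ direct paths survive.

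For every inner cluster $C$ of a surviving path, take a shortest path of $G[C]$ between the ends of the two representatives. Let $X_i$ consist of these paths, the chosen vertices, and $Y$. Then $G[X_i]$ contains a subdivision of a graph with $s$ vertices and at least $p's$ edges. So $\tw(G[X_i])\ge p'$ by (T1). After 50 rounds, the treewidth is at least $p$.

By $(\dagger)$, a ball $N$ of radius 2 of $R[X]$ lies in some cluster $C$. Then $N\setminus Y$ lies on a shortest path of $G[C]$, and its vertices are pairwise at distance at most 4 in $G[C]$. Both conclusions follow.
\end{proof}

\section{Decreasing the degeneracy}

\subsection{A good ordering}

Our starting point is a polynomial bound on the degeneracy. Bounds of this kind are known~\cite{GH}. We derive the one we need by an argument of Fox and Pach~\cite{FP}.

\begin{lemma}\label{lem:start}
Every $K_{t,t}$-free graph of $\Gk$ is $\poly((kt)^t)$-degenerate.
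\end{lemma}

\begin{proof}
By the Kővári--Sós--Turán theorem, an $n$-vertex induced subgraph has at most $tn^{2-1/t}$ edges. By Theorem~\ref{thm:kl}, it has a balanced separator $A\cap B$ of size at most $\varphi(n)n$, where $\varphi(n):=c_0kt^2n^{-1/(4t)}$ and $c_0$ is absolute. Choose $n_0=O(kt^3)^{4t}$ with $\sum_{j\ge0}\varphi((4/3)^jn_0)\le1/12$.

If $n>n_0$, then $|A|,|B|\le3n/4$, and passing to the denser of the two sides divides the edge--vertex ratio by at most $1+\varphi(n)$. Repeat until at most $n_0$ vertices remain. The initial ratio was thus at most $e^{1/12}n_0/2\le n_0$, and the degeneracy is at most $2n_0$.
\end{proof}

Given an ordering of the vertices, the \emph{tail} $T(v)$ is the set of earlier neighbors of $v$ other than the first $t-1$. The next lemma is a polynomial form of a consequence of Dvořák's theorem on bounded expansion~\cite{Dvorak}. Its last count is akin to those used for defective colorings~\cite{OOW}.

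\begin{lemma}\label{lem:order}
Let $G\in\Gk$ be $D$-degenerate and $K_{t,t}$-free. There are an integer $d$ with $t<d\le\poly(k,D,t)$ and an ordering of $V(G)$ in which every vertex has at most $d$ earlier neighbors, shares a tail with at most $d$ earlier vertices, and belongs to at most $d^t$ tails.
\end{lemma}

\begin{proof}
We first show that there is $a=\poly(k,D)$ such that, if $G$ contains as a subgraph the 1-subdivision of a graph $J$ with $n$ vertices and $m$ edges, then $m\le an$.

We may assume $m\ge2Dn$. Orient $G$ with out-degrees at most $D$, and sample each branch vertex independently with probability $q:=1/(16D)$. Keep the sampled vertices with no sampled out-neighbor, and the subdivision vertices whose two branch vertices are kept. At least $m/2$ edges of $J$ have ends that are non-adjacent in $G$, and for each of them the subdivision vertex is kept with probability at least $q^2(1-2Dq)=7q^2/8$.

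There are at most $D(n+m)\le2Dm$ extra edges. None joins two kept branch vertices. One that is incident with a subdivision vertex remains only if three specific branch vertices are sampled. Delete a subdivision vertex from each remaining extra edge. We get an induced 1-subdivision of a graph $J'$ with
\[\mathbb E|E(J')|\ge\tfrac7{16}q^2m-2Dmq^3\ge q^2m/4\quad\text{and}\quad\mathbb E|V(J')|\le qn.\]
As $G\in\Gk$, the graph $J'$ contains no subdivision of $W_k$. So $|E(J')|\le\poly(k)|V(J')|$ by Theorem~\ref{thm:cc} and (T1). The claim follows.

Let $b:=2a+2D(a+1)$ and $d:=b^2+b+t$. We build the ordering from last to first, so that each vertex has at most $b$ earlier neighbors. Let $H$ be the set of unplaced vertices. Take a graph $J$ on $H$, with as many edges as possible, whose 1-subdivision is a subgraph of $G$ with branch vertices $H$. Let $Z$ be the set of its subdivision vertices. Since $|Z|=|E(J)|\le a|H|$, some $u\in H$ satisfies $\deg_J(u)+\deg_{G[H\cup Z]}(u)\le b$. Place $u$ last in $H$.

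Suppose $u'\in H\setminus\{u\}$ and $u$ have a common neighbor $v\notin H$. By maximality, $uu'\in E(J)$ or $v\in Z$. Each vertex of $Z$ has at most $b$ neighbors in $H$, so there are at most $b+b^2\le d$ such vertices $u'$. They include all earlier vertices that share a tail with $u$. They also include the first $t-1$ neighbors of any $v$ with $u\in T(v)$. These $t-1$ vertices and $u$ have at most $t-1$ common neighbors. Hence $u$ is in at most $(t-1)d^{t-1}\le d^t$ tails.
\end{proof}

\subsection{Down to $O(t^2)$}

The edges between vertices and their tails form a graph of maximum degree at most $d+d^t$. Thinning it right away would put $t^2$ in the exponent of Theorem~\ref{thm:main}. We avoid this by first making $d$ smaller.

\begin{lemma}\label{lem:cliques}
Let $d\ge2$ and $h\ge-1$ be integers. Consider a family, with repetitions allowed, of subsets of size at most $d$ of an ordered set. Suppose that each element is in at most $d^h$ members, and shares a member with at most $d$ earlier elements. Then there is a graph $Q$ of maximum degree at most $(h+1)(d^4+d)$ such that every edge of $Q$ lies in a member, and every member is a union of at most $(h+1)^2$ cliques of $Q$.
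\end{lemma}

\begin{proof}
We use induction on $h$. For $h=-1$ all members are empty. Let $m(u)$ be the number of members containing $u$, and $m(u,u')$ the number containing both $u$ and $u'$. Call $u'$ \emph{weak} in a member $S\ni u'$ if some $u\in S$ earlier than $u'$ has $m(u,u')<m(u')/d^2$. Then $u'$ is weak in at most $d\cdot m(u')/d^2\le d^{h-1}$ members. Apply the induction hypothesis to the family of the sets of weak elements.

To the resulting graph, add every pair $u<u'$ with $m(u,u')\ge m(u)/d^3>0$. Each $u$ gains at most $d$ earlier neighbors. It gains at most $d^4$ later ones, since $\sum_{u'}m(u,u')\le d\,m(u)$.

Group the non-weak elements of a member by the value of $\lfloor\log_dm(\cdot)\rfloor\in\{0,\dots,h\}$. If $u<u'$ are in the same group, then $m(u,u')\ge m(u')/d^2\ge m(u)/d^3$. So the groups are cliques, and the member is a union of at most $h^2+h+1\le(h+1)^2$ cliques.
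\end{proof}

\begin{lemma}\label{lem:first}
Every $K_{t,t}$-free $G\in\Gk$ of treewidth at least $\poly((kt)^t,p)$ has a $15t^2$-degenerate induced subgraph of treewidth at least $p$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:start} and~\ref{lem:order} give an ordering with $t<d\le\poly((kt)^t)$. Lemma~\ref{lem:cliques}, applied to the tails with $h=t$, gives a graph $Q$ of maximum degree at most $d^6$. A \emph{witness} of $uu'\in E(Q)$ is a vertex $v$ with $u,u'\in T(v)$. An edge of $Q$ is \emph{light} if it has at most $d^5$ witnesses, and \emph{heavy} otherwise. Each heavy edge independently picks a uniformly random witness. Let $Y$ be the set of picked vertices.

Fix a tail $T(z)$. There are at most $d^3$ pairs formed by a heavy edge and one of its witnesses in $T(z)$. So the expected number of picks in $T(z)$ is at most $d^{-2}$, and by independence $\Pr[|T(z)\cap Y|\ge t+3]\le d^{-2t-6}$. This event depends on at most $d^3$ picks. A pick concerns at most $d^{2t}$ such events, because an edge has at most $d^t$ witnesses and each is in at most $d^t$ tails. By the Local Lemma, we can fix the picks so that every tail has at most $t+2$ vertices in $Y$.

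Let $R$ consist of the edges $vu$ and $vu'$, for every light edge $uu'$ and each of its witnesses $v$, and for every heavy edge $uu'$ and its picked witness $v$. Its maximum degree is at most $d+d^{11}$. Let $X$ be given by Lemma~\ref{lem:thin} for $R$ and $Y$.

Let $v\in X$, and let $A\subseteq T(v)$ be a clique of $Q$. Any two vertices of $A\cap X$ have a common neighbor in $R[X]$, namely $v$ or a vertex of $Y$. So $|(A\cap X)\setminus Y|\le5$. Hence $v$ has at most $(t-1)+(t+2)+5(t+1)^2\le15t^2$ earlier neighbors in $X$.
\end{proof}

\subsection{Down to $t+1$}

Call a graph $G$ \emph{$t$-threaded} if it contains a linear forest $L$ such that $G-E(L)$ is $(t-1)$-degenerate. Such a graph is $(t+1)$-degenerate.

\begin{lemma}\label{lem:second}
Every $15t^2$-degenerate $K_{t,t}$-free $G\in\Gk$ of treewidth at least $\poly((kt)^t,p)$ has a $t$-threaded induced subgraph of treewidth at least $p$.
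\end{lemma}

\begin{proof}
This time Lemma~\ref{lem:order} gives $d\le\poly(k,t)$. Let $R$ consist of the edges $uv$ with $u\in T(v)$. Then $G-E(R)$ is $(t-1)$-degenerate, and $R$ has maximum degree at most $d+d^t\le\poly((kt)^t)$. By Lemma~\ref{lem:thin}, there is $X$ with $\tw(G[X])\ge\poly(p)$ such that the components of $R[X]$ are paths and cycles $C_1,\dots,C_m$ of length at least 4. It remains to delete a vertex from each cycle.

In $G[X]$, contract four consecutive vertices of each $C_j$. By (T2) and Theorem~\ref{thm:cc}, the result has a subcubic subgraph $H$ of treewidth at least $2p+1$. Represent each edge of $H$ by an edge of $G$. Among the four contracted vertices of $C_j$, some vertex $y_j$ is incident with no representative. Let $X':=X\setminus\{y_1,\dots,y_m\}$.

Give the contracted vertex of $C_j$ the connected set $V(C_j)\setminus\{y_j\}$, and give any other vertex $h$ of $H$ the set $\{h\}$. By (T3) with $r=2$, we have $\tw(G[X'])\ge p$. Moreover $R[X']$ is a linear forest.
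\end{proof}

\subsection{Down to $t$}

In a $t$-threaded graph, one would like to peel each path of $L$ from one end. This fails when both ends are held by vertices that cannot be peeled yet. We then add to the subgraph to be thinned one edge attached to the blocked path. After thinning, the vertex where this edge is attached is gone or has lost a neighbor, and the peeling resumes from there.

\begin{lemma}\label{lem:third}
Every $t$-threaded $G\in\Gk$ of treewidth at least $\poly(k,t,p)$ has a $t$-degenerate induced subgraph of treewidth at least $p$.
\end{lemma}

\begin{proof}
Suppose not. Fix $L$ and an ordering showing that $G-E(L)$ is $(t-1)$-degenerate. For an edge outside $L$, the earlier end is a \emph{parent} of the later end, which is its \emph{child}. Each vertex has at most $t-1$ parents. Color the edges of $L$ red and the others blue.

We run a process that recolors some blue edges red and shrinks a set $U$, initially $V(G)$. A vertex of $U$ is a \emph{hub} if it has a blue edge to a child in $U$. A vertex is \emph{marked} if an edge to one of its parents is red. Whenever possible, we apply the following rule.

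\smallskip
\emph{Discard from $U$ a non-hub that is marked or has at most one red edge to $U$.}
\smallskip

Suppose that $U\ne\emptyset$ and the rule does not apply. Let $H$ be the set of hubs, and let $S$ consist of the hubs and their parents in $U$. Then $|S|\le t|H|$. All marked vertices of $U$ are hubs, so every recolored edge of $G[U]$ has both ends in $S$. Hence each vertex of $U\setminus S$ has no child in $U$, and has exactly two red edges to $U$, both in $L$. The components of $G[U\setminus S]$ are thus subpaths of $L$, which we call \emph{arcs}. Each arc sends two edges of $L$ to $S$, so there are at most $|S|\le t|H|$ arcs. In particular, $H\ne\emptyset$.

\smallskip
\noindent\textbf{Claim.} \emph{There are fewer than $4t^2p|H|$ pairs $(x,A)$ where $x$ is a hub with a child in the arc $A$.}
\smallskip

Suppose otherwise, and remove one end vertex from each arc. This loses at most $t^2|H|$ pairs, so at least $3t^2p|H|$ remain. As $G$ is $(t+2)$-colorable, some independent set $H'\subseteq H$ accounts for at least $3t^2p|H|/(t+2)$ of them. Let $F$ be the subgraph induced by $H'$ and the shortened arcs. Contracting these arcs leaves at most $(t+1)|H|$ vertices. So by (T1),
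\[\tw(F)\ge\frac{3t^2p}{(t+1)(t+2)}\ge p.\]
Now delete the vertices of each shortened arc from $F$ one by one, starting from the side where it was shortened. When its turn comes, a vertex is adjacent only to parents and to at most one vertex along $L$. What is left at the end is independent. So $F$ is $t$-degenerate, a contradiction. This proves the claim.

At most $t^2|H|$ edges join a vertex of $S$ to one of its parents. Together with the claim, this gives a hub $x$ for which the number of children in $S$ plus the number of arcs containing a child is at most $5t^2p$. Recolor red all edges from $x$ to its children in $S$, and one edge from $x$ to a child in each of these arcs.

Each of these arcs now has a marked vertex. The rule discards it, and then discards the rest of the arc vertex by vertex. After that $x$ is not a hub, and it never becomes one again. So every vertex plays the role of $x$ at most once, and the process ends with $U=\emptyset$. The final red graph $R$ has maximum degree at most $2+(t-1)+5t^2p$.

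By Lemma~\ref{lem:thin}, there is $X$ such that $\tw(G[X])\ge p$ and $R[X]$ has maximum degree at most 2. Consider $y\in X$ at the moment it is discarded, and its edges to $X\cap U$ with their colors at that moment. The blue ones go to parents, and the red ones belong to $R[X]$. If $y$ is marked, there are at most $t-2$ blue edges and two red ones. Otherwise there are at most $t-1$ blue edges and one red one. So the reverse order of discarding shows that $G[X]$ is $t$-degenerate, a contradiction.
\end{proof}

\section{Wrapping up}

It remains to lower the edge density. We sample a smaller biclique subdivision, as in~\cite[Lemma~16]{Bonnet}. The same sampling shows that the direct paths are long on average, which avoids Ramsey's theorem.

\begin{lemma}\label{lem:density}
Let $0<\eps\le1$. Every $t$-degenerate $G\in\Gk$ of treewidth at least $\poly(k,t,w,1/\eps)$ has an $n$-vertex induced subgraph with at most $(1+\eps)n$ edges that is a spanning supergraph of a subdivision of $K_{w,w}$.
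\end{lemma}

\begin{proof}
Let $s:=\lceil6tk^6w/\eps\rceil$. By Theorem~\ref{thm:dichotomy}, $G$ contains a subdivision of $K_{2s(t+1)}$. Some $2s$ of its branch vertices are pairwise non-adjacent. On them, take a subdivision of $K_{s,s}$, and shorten its direct paths until each is induced. Let $\ell s^2$ be the number of subdivision vertices, so that $\ell\ge1$. There are at most $t(\ell s^2+2s)\le3t\ell s^2$ extra edges.

Choose uniformly at random $m$ branch vertices on each side, and keep the direct paths between them. The expected number of kept subdivision vertices is $\ell m^2$. An extra edge is kept only if three specific branch vertices are chosen. So the expected number of kept extra edges is at most $3t\ell s^2(m/s)^3=3t\ell m^3/s$.

First take $m=k^2$. An outcome without extra edges would be an induced subdivision of $K_{m,m}$ in which every edge is subdivided. It would have $\Gamma_k$ as an induced minor. Hence $3t\ell k^6/s\ge1$, and so $\ell\ge2/\eps$.

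Now take $m=w$. If the outcome has $n$ vertices and $x$ extra edges, it has at most $n+w^2+x$ edges. We have
\[\mathbb E[w^2+x-\eps n]\le w^2+3t\ell w^3/s-\eps\ell w^2\le0,\]
because each of the first two terms is at most $\eps\ell w^2/2$. So some outcome is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=O(w/\eps)$ be as in Lemma~\ref{lem:wall}. If $G\notin\Gk$, that lemma gives the induced subgraph. It is connected, subcubic and not cubic, hence 2-degenerate.

If $G\in\Gk$, apply Lemmas~\ref{lem:first}, \ref{lem:second}, \ref{lem:third} and~\ref{lem:density} in this order. In the first three, the required treewidth is polynomial in $(kt)^t$ and in the target treewidth, with an absolute exponent. So treewidth $\poly((kt)^t,w,1/\eps)=(tw/\eps)^{O(t)}$ is enough. The final graph is $t$-degenerate. As a spanning supergraph of a subdivision of $K_{w,w}$, it is 2-connected and has treewidth at least $w$.
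\end{proof}

\section{Lower bounds}

We prove the three items of Theorem~\ref{thm:lower} in turn.

\begin{proof}[Proof of the first item]
For $t=2$, walls will do, since 1-degenerate graphs are forests. For $t\ge3$ we build a layered wheel in the sense of~\cite{ABBT}.

We define an infinite rooted plane tree in which each node $v$ carries a set $A(v)$ of at most $t-1$ proper ancestors. The root carries $\emptyset$. For each $S\subseteq A(v)\cup\{v\}$ with $|S|\le t-1$, the node $v$ receives a \emph{block} of $t$ consecutive children carrying $S$, followed by one child carrying $\emptyset$. The graph $G$ on these nodes joins each layer of the tree into a path from left to right, and joins each $v$ to $A(v)$. Any two layers are adjacent, so the first $m$ layers induce a finite graph with a $K_m$ minor.

Suppose $G$ contains a copy of $K_{t,t}$. In the deepest layer that it meets, let $u$ be its leftmost vertex. The side opposite to $u$ must be $A(u)\cup\{u'\}$, where $|A(u)|=t-1$ and $u'$ is the right neighbor of $u$. Since $t\ge3$, the side of $u$ contains a vertex of $A(u')$. But consecutive vertices carrying non-empty sets carry the same set, so this vertex is on both sides. Hence $G$ is $K_{t,t}$-free.

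Every node has at least two children, and all non-layer edges leaving the subtree of $v$ end in $A(v)$. So $G$ is a neat, upward-restricted layered wheel. For those, \cite[Theorem~1.6]{ABBT} states the following. For each $h$, the finite sets $X$ such that every node starts an infinite downward path with at most $h$ vertices in $X$ induce graphs of bounded treewidth.

We check this condition with $h=t-1$ when $G[X]$ is $(t-1)$-degenerate. Start at any node. Let $S$ be the set of visited vertices that are in $X$, and move to a child in the block for $S$. If $|S|=t-1$, choose this child outside $X$. This is possible because $S$ and the whole block span a subgraph of minimum degree at least $t$. The conditions $|S|\le t-1$ and $S\subseteq A(v)\cup\{v\}$, for the current node $v$, are maintained forever.
\end{proof}

\begin{proof}[Proof of the second item]
Let $x:=w/\eps$, $N:=\lceil4x^{t/3}\rceil$, and $a:=\lceil10N^{2/t}\ln N\rceil$. As $x\to\infty$, we have $a=o(x)$ and $a=o(N)$. Take a random $N$-vertex graph with edge probability $q:=N^{-2/t}/2$. It contains $K_{t,t}$ with probability at most $2^{-t^2}$. It has two disjoint $a$-sets with no edge between them with probability at most $N^{2a}e^{-qa^2}=o(1)$. Let $G$ be an outcome where neither happens. Its balanced separators have more than $N/3-a$ vertices, so $\tw(G)\ge N/4\ge x^{t/3}$.

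Let $H$ be a connected $n$-vertex induced subgraph with at most $(1+\eps)n\le2n$ edges. It has an independent set of size at least $n/5$, so $n<10a=o(x)$. Deleting at most $\eps n+1$ edges makes it a tree. Thus $\tw(H)\le\eps n+2<w/3+2\le w$ for large $x$.
\end{proof}

\begin{proof}[Proof of the third item]
We stretch the construction of Pohoaţă~\cite{Pohoata} and Davies~\cite{Davies}. Take $m$ disjoint paths, each cut into $m$ consecutive \emph{segments} of $3N$ vertices. For $1\le i\le m$, add a vertex $z_i$ adjacent to every third vertex of the $i$-th segment of every path. This graph is $K_{2,2}$-free and has a $K_{m,m}$ minor.

Let $H$ be an induced subgraph that contains no $z_i$ together with an entire $i$-th segment. Then each component of $H-\{z_1,\dots,z_m\}$ is a path adjacent to at most two of the vertices $z_i$ of $H$, and these two are consecutive among them. So $\tw(H)\le3$.

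Hence a connected $n$-vertex induced subgraph of treewidth at least 4 contains some $z_i$ and an entire $i$-th segment. It has maximum degree at least $N$ and at least $n+N-2$ edges. As $3N\le n\le4m^2N$, it suffices to take $N$ large in terms of $m$, $f$ and $\Delta$.
\end{proof}

We have made no attempt to optimize the constant $c$ of Theorem~\ref{thm:main}. The one given by our proof is very large, and the best value remains open.

\end{document}
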